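\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\bB}{\mathbf B}
\newcommand{\bE}{\mathbf E}
\newcommand{\bM}{\mathbf M}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\rp}{{\textstyle\prod'}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
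\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Commuting automorphisms and the Adams--Novikov spectral sequence]{On the fate of the Adams--Novikov spectral sequence under commuting automorphisms of Lubin--Tate theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in any fixed range of degrees, every page of the Adams--Novikov spectral sequence embeds in the homotopy fixed point spectral sequence for $r$ commuting automorphisms of a Lubin--Tate spectrum of large height. The automorphisms are explicit, and $r$ does not depend on the height. Thus every stable stem and every Adams--Novikov differential is detected by an abelian group of bounded rank. We also show that the quaternion group detects $\eta^{3}$ at every height congruent to $2$ modulo $4$, answering a question of Hill.
\end{abstract}


\maketitle

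\section{Introduction}

One of the oldest ways to see that a stable stem is non-zero is the $e$-invariant of Adams \cite{Adams}. In current language, one lets a single Adams operation act on $p$-complete $K$-theory and maps the sphere to the homotopy fixed points of the resulting action of $\Z$. The fixed point spectral sequence has only two lines. At odd primes, this is enough to see the whole $1$-line of the Adams--Novikov spectral sequence.

At higher heights, attention has gone mostly to finite groups of automorphisms. The solutions to the Kervaire invariant problem by Ravenel \cite{Ravenel} and by Hill--Hopkins--Ravenel \cite{HHR} both begin with a detection theorem: certain classes on the Adams--Novikov $2$-line remain non-zero in the cohomology of a cyclic group acting on a formal group. Li--Shi--Wang--Xu showed that the norms of Real bordism detect the Hopf, Kervaire and $\bar\kappa$ families \cite{LSWX}. Hill, on the other hand, found a limit to the method. The class $\eta^{3}$ is zero in the fixed points of every norm of Real bordism to a cyclic $2$-group, and hence in the homotopy fixed points of every Lubin--Tate spectrum for such a group \cite{Hill}.

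We show here that the limit disappears once the cyclic group is replaced by finitely many commuting automorphisms. There is then a detection theorem for all classes on all lines, and for all differentials.

Let $\Gamma$ be a formal group of height $n$ over $\F_{p}$, and let $\varphi(x)=x^{p}$ be its Frobenius endomorphism. The elements
\[
\gamma_{j}=1+\varphi^{j},\qquad j\geq 1,
\]
are commuting automorphisms of $\Gamma$. Let $G=\Z^{r}$ be the free abelian group on $\gamma_{1},\dots,\gamma_{r}$. By the Goerss--Hopkins--Miller theorem \cite{GH}, $G$ acts on the Lubin--Tate spectrum $E$ of $(\F_{p},\Gamma)$. The spectrum $E^{hG}$ is built from $2^{r}$ copies of $E$, and the $E_{2}$-term of the spectral sequence
\[
\cE_{2}^{s,t}(E^{hG})=H^{s}(G;E_{t})\Longrightarrow \pi_{t-s}E^{hG}
\]
is the cohomology of the Koszul complex on the operators $\gamma_{j}-1$. It receives a map from the $p$-local Adams--Novikov spectral sequence $\cE_{k}^{s,t}(S^{0})$.

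\begin{maintheorem}
For every prime $p$ and every $N\geq 1$, there are integers $r$ and $n_{0}$ with the following property. For every formal group over $\F_{p}$ of height $n\geq n_{0}$, the map
\[
\cE_{k}^{s,t}(S^{0})\to \cE_{k}^{s,t}(E^{h\Z^{r}})
\]
is injective for all $2\leq k\leq\infty$, all $s$, and all $t\leq 2N$.
\end{maintheorem}

The source vanishes when $t<2s$, so the range $t\leq 2N$ contains all of the stems up to $N$.

\begin{corollary}\label{cor:Hurewicz}
With $r$ and $n$ as above, and for $i\leq N$, the Hurewicz map
\[
\pi_{i}S^{0}_{(p)}\to\pi_{i}E^{h\Z^{r}}
\]
is injective and preserves filtration exactly. A class in the $i$-stem of the Adams--Novikov $E_{2}$-term is a permanent cycle if and only if its image is.
\end{corollary}

The formal groups behind the Kervaire invariant problem are of this kind. Let $\zeta$ be a primitive $2^{e}$th root of unity, let $\pi=\zeta-1$, and let $\Gamma$ be the reduction of the Lubin--Tate formal $\Z_{2}[\zeta]$-module for $\pi$. Then $n=2^{e-1}$ and $\varphi=\pi$, so $\gamma_{1}=\zeta$ generates exactly the cyclic group that fails to see $\eta^{3}$.

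\begin{corollary}
For each $N$ there is an $r$ such that, for all large $e$, the units $\zeta,1+\pi^{2},\dots,1+\pi^{r}$ of $\Z_{2}[\zeta]$ together detect all of the $2$-primary stable stems through dimension $N$.
\end{corollary}

\begin{remark}
The point of the theorem is the size of the group: it is abelian, and its rank does not grow with the height. For the full stabilizer group, which has dimension $n^{2}$, injectivity on homotopy at large heights is a consequence that Hovey drew from the chromatic splitting conjecture \cite{Hovey}. That conjecture says nothing about subgroups or about differentials, and even its weak form is now known to fail \cite{OpenAI}. The closest earlier work on abelian subgroups that we know is that of Salch \cite{Salch}. He showed that at height $2$ and $p>3$, each element of the $K(2)$-local homotopy of $V(1)$, or its dual, is detected by the units of a quadratic extension of $\mathbb Q_{p}$.
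\end{remark}

We also finish the story of $\eta^{3}$ for finite groups. A finite $2$-subgroup of a Morava stabilizer group is either cyclic or the quaternion group $Q_{8}$, and the latter occurs exactly when $n\equiv 2\bmod 4$ \cite{Hewett}. Hill observed that $Q_{8}$ detects $\eta^{3}$ at height $2$, and he asked whether it always does. The answer is yes.

\begin{theorem}\label{thm:Quaternion}
Let $E$ be the Lubin--Tate spectrum of the Honda formal group $\Gamma$ of height $n$ over $\F_{2^{n}}$, and let $Q\subset\Aut(\Gamma)$ be a finite subgroup. Then $\eta^{3}$ is non-zero in $\pi_{3}E^{hQ}$ if and only if $Q$ contains $Q_{8}$.
\end{theorem}

For the Main Theorem, we treat all large heights at once by forming a reduced product. Limits of this sort, over the prime rather than the height, were brought into chromatic homotopy theory by Barthel--Schlank--Stapleton \cite{BSS}. A single Lubin--Tate spectrum has no mod $p$ homology, but the reduced product has a great deal. The argument then has two parts:
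\begin{enumerate}
\item in positive degrees, this homology has no $G$-cohomology, up to a controlled shift in the filtration by powers of the maximal ideal, and
\item the groups that vanish in this way contain all of the obstructions to retracting the fixed point tower onto a truncation of the Adams--Novikov tower.
\end{enumerate}
Theorem~\ref{thm:Quaternion} is independent of these, and it is proved in \S\ref{sec:Quaternion}.

\section{Lubin--Tate Spectra and Reduced Products}

\subsection{Formal groups and notation}
All spectra are $p$-local. We write $H$ for $H\F_{p}$ and $H_{*}$ for mod $p$ homology. We have
\[
E_{*}=E_{0}[u^{\pm1}],\qquad E_{0}=\Z_{p}[[u_{1},\dots,u_{n-1}]],\qquad |u|=2.
\]
Let $u_{0}=p$, let $I_{m+1}=(u_{0},\dots,u_{m})$, and let $\fm=I_{n}$. We choose a $p$-typical coordinate on $\Gamma$ and a $p$-typical universal deformation $F$ with
\begin{equation}\label{eq:pSeries}
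[p]_{F}(x)={\sum_{0\leq i<n}}^{\!\!F} u_{i}x^{p^{i}}+_{F}{\sum_{i\geq n}}^{F}\lambda_{i}x^{p^{i}},
\end{equation}
where $\lambda_{i}\in\Z_{p}$ and $\lambda_{n}$ is a unit. For $m<n$, the law $F$ is additive modulo $I_{m+1}$ and terms of degree at least $p^{m+1}$. In particular, $\Gamma$ is additive below degree $p^{n}$, and
\begin{equation}\label{eq:gamma}
\gamma_{j}(x)\equiv x+x^{p^{j}}\mod x^{p^{n}}.
\end{equation}

Each $g\in G$ acts on $E_{0}$, preserving the ideals $I_{m+1}$, and comes with an isomorphism $\tilde g\colon g_{*}F\to F$. We normalize the action so that $\tilde g$ reduces to $g$ rather than to $g^{-1}$. Since $G$ is abelian, this is harmless.

\subsection{The $\fm$-adic tower}
We need an equivariant substitute for the quotients $E_{*}/\fm^{d}$. Let $K=E/(u_{0},\dots,u_{n-1})$. This is a ring spectrum in $E$-modules \cite{StricklandProducts}. Let $\bar K$ be the fiber of $S^{0}\to K$.

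\begin{definition}
Let $Z_{d}=E\wedge\bar K^{\wedge d}$, and let $Y_{d}$ be the cofiber of $Z_{d}\to E$. The group $G$ acts on both through the factor $E$.
\end{definition}

A \emph{$K$-resolution} of an $E$-module $M$ is a tower $\dots\to M^{1}\to M^{0}=M$ of $E$-modules whose maps become null after applying $K\wedge_{E}(-)$ and whose cofibers are retracts of modules of the form $K\wedge_{E}M'$. By the usual comparison of Adams resolutions, the derived exact couple depends only on $M$. We use the following theorem, in which the term has the same meaning with $L$ in place of $K$.

\begin{theorem}[Baker--Lazarev \cite{BL}, W\"uthrich \cite{Wuthrich}]\label{thm:Tower}
Let $J\subset E_{0}$ be generated by some of the $u_{i}$, and let $L=E/J$. There is an $L$-resolution $\{E^{(d)}\}$ of $E$ which realizes the inclusions $J^{d}E_{*}\subset E_{*}$ on homotopy groups and whose cofibers are wedges of suspensions of $L$.
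\end{theorem}

\begin{lemma}\label{lem:Adic}
Let $m\leq n-2$, and let $M=E/(u_{0},\dots,u_{m})$.
\begin{enumerate}
\item The image of $\pi_{*}(M\wedge\bar K^{\wedge d})\to\pi_{*}M$ is $\fm^{d}\pi_{*}M$.
\item A class in $\pi_{*}(M\wedge\bar K^{\wedge (d+1)})$ that is zero in $\pi_{*}M$ is zero in $\pi_{*}(M\wedge\bar K^{\wedge d})$.
\end{enumerate}
\end{lemma}
\begin{proof}
The tower $\{M\wedge\bar K^{\wedge d}\}$ is a $K$-resolution. Its maps become null because $K$ is a ring spectrum. Its cofibers have the required form because $E\wedge K$, as a module over the left factor, is a wedge of copies of $K$ \cite[\S2]{BP}.

Now apply Theorem~\ref{thm:Tower} with $J=(u_{m+1},\dots,u_{n-1})$. Since $M\wedge_{E}L=K$, the tower $\{M\wedge_{E}E^{(d)}\}$ is a second $K$-resolution of $M$. The sequence $u_{0},\dots,u_{m}$ is regular on $J^{d}$, so this tower realizes the inclusions $\fm^{d}\pi_{*}M\subset\pi_{*}M$. Both assertions are statements about the derived exact couple, and both hold for the second resolution.
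\end{proof}

\subsection{The homology of a reduced product}
Fix an infinite set $\cN$ of heights and a formal group $\Gamma$ of each height $n\in\cN$. We usually suppress $n$ from the notation. For a family of groups or spectra $X_{n}$, defined for all large $n\in\cN$, let
\[
\rp X_{n}=\colim_{c\to\infty}\prod_{n\in\cN,\ n\geq c}X_{n}.
\]
This construction is exact and commutes with homotopy groups. Let $\bE$, $\bZ_{d}$ and $\bY_{d}$ be the reduced products of the $E$, $Z_{d}$ and $Y_{d}$. The group $G=\Z^{r}$ acts on all of these, and $\bE$ is a complex orientable commutative ring spectrum. Each $u_{i}$ defines an element of $\bE_{0}$, and $u_{0},u_{1},\dots$ is an infinite regular sequence. Let $I_{\infty}$ be the ideal that it generates.

\begin{proposition}\label{prop:Homology}
The ring $\bB=H_{*}\bE$ is
\[
(\bE_{0}/I_{\infty})[b_{0}^{\pm1},b_{1},b_{2},\dots],\qquad |b_{i}|=-2,\quad b_{0}=u^{-1}.
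\]
If $\theta(x)=\sum b_{i}x^{p^{i}}$, then $G$ acts by $g\theta=\theta\circ\tilde g$.
\end{proposition}
\begin{proof}
Since $\bE$ is Landweber exact, $\bB=\bE_{*}\otimes_{MU_{*}}MU_{*}H$. As an ungraded ring, $\bB$ therefore classifies maps from $\bE_{0}$ to an $\F_{p}$-algebra together with an isomorphism $\theta$ from $F$ to the additive law. Such an isomorphism forces the $p$-series, and hence $I_{\infty}$, to vanish. The law $F$ is then additive, and $\theta$ is an invertible additive series. It expresses the degree $2$ orientation of $H$ in terms of the degree $0$ coordinate of $\bE$, which gives both the degrees and the action.
\end{proof}

Let $\bB^{(d)}\subset\bB$ be the ideal generated by $\rp\fm^{d}$.

\begin{proposition}\label{prop:HomologyY}
For $d\geq1$, the map $\bB\to H_{*}\bY_{d}$ has kernel $\bB^{(d)}$. Its image $\bB/\bB^{(d)}$ contains the image of $H_{*}\bY_{d+1}$.
\end{proposition}
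\begin{proof}
Each $u_{i}$ is zero in the $\bE$-algebra $H\wedge\bE$, so the unit extends over $\bE/u_{i}$. Multiplying these extensions together, and then multiplying by the monomials in $b_{1},b_{2},\dots$, gives an equivalence of $\bE$-modules
\[
\bigvee\Sigma^{?}\colim_{m}\bE/(u_{0},\dots,u_{m})\simeq H\wedge\bE.
\]
Smashing over $\bE$ with $\bZ_{d}$ identifies $H\wedge\bZ_{d}$, compatibly in $d$, with a wedge of suspensions of
\[
\colim_{m}\rp\big(E/(u_{0},\dots,u_{m})\wedge\bar K^{\wedge d}\big).
\]
By Lemma~\ref{lem:Adic}, the image of $H_{*}\bZ_{d}\to\bB$ is $\bB^{(d)}$, and a class in $H_{*}\bZ_{d+1}$ that is zero in $\bB$ is zero in $H_{*}\bZ_{d}$. The result follows from the long exact sequences for $\bZ_{d}\to\bE\to\bY_{d}$.
\end{proof}

\section{Cotangent Spaces and a Vanishing Theorem}\label{sec:Vanishing}

This section is pure algebra. Its goal is the following theorem.

\begin{theorem}\label{thm:Vanishing}
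If $t\geq1$, $d\geq1$ and $r\geq 2^{d+t}$, then the map
\[
H^{*}\big(G;(\bB/\bB^{(d+t)})_{2t}\big)\to H^{*}\big(G;(\bB/\bB^{(d)})_{2t}\big)
\]
is zero.
\end{theorem}

The idea is that of Euler's identity: a homogeneous function of non-zero degree can be recovered from its derivatives. These lie in symmetric powers of the cotangent module, which we show to be acyclic.

\subsection{The cotangent module}
For a single height $n$ and for $m\leq n-2$, let
\[
B=B_{n}^{m}=(E_{0}/I_{m+1})[b_{0}^{\pm1},b_{1},\dots,b_{m}].
\]
Modulo $I_{m+1}$ and $x^{p^{m}+1}$, the series $\tilde g$ is an additive polynomial. The formula $g\theta=\theta\circ\tilde g$, with $\theta=\sum_{i\leq m}b_{i}x^{p^{i}}$, therefore defines an action of $G$ on the graded ring $B$. The evident maps $B^{m}_{n}\to B^{m+1}_{n}$ are equivariant, and we call them \emph{transition maps}.

Let $\bar B^{m}=B/\fm B=\F_{p}[b_{0}^{\pm1},\dots,b_{m}]$. By \eqref{eq:gamma}, the action here is $\gamma_{j}b_{i}=b_{i}+b_{i-j}$, where $b_{i}=0$ for $i<0$. It does not depend on $n$.

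The elements $u_{m+1},\dots,u_{n-1},b_{0},\dots,b_{m}$ are a $p$-basis of $B$. Hence the module $\Omega$ of K\"ahler differentials of $B$ is free on their differentials. Let $\bar\Omega=\Omega/\fm\Omega$. We regard $V=\fm/(\fm^{2}+I_{m+1})$ as the span of the $du_{i}$ in $\bar\Omega$. The computation below is a first order form of the action studied in \cite{DH}, enlarged to include the $b_{i}$.

\begin{lemma}\label{lem:Cotangent}
There is a $\bar B^{m}$-basis $w_{m+1},\dots,w_{m+n}$ of $\bar\Omega$ such that $w_{i}=du_{i}$ for $i<n$ and
\[
\gamma_{j}w_{i}=w_{i}+w_{i-j},
\]
where $w_{i}=0$ for $i\leq m$. The transition maps send $w_{i}$ to $w_{i}$.
\end{lemma}
\begin{proof}
Write $\equiv$ for congruence modulo $x^{p^{n+m}+1}$, and write $[p]$ for the $p$-series of $\Gamma$. Define
\[
\alpha(x)=\sum_{m<i<n}du_{i}\,x^{p^{i}},\qquad
\beta(x)=b_{0}^{-1}\sum_{i\leq m}db_{i}\,x^{p^{i}},\qquad
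w=\alpha+\beta\circ[p].
\]
Since $\Gamma$ is additive below degree $p^{n}$, we have $[p](x)\equiv\sum_{i\geq n}\lambda_{i}x^{p^{i}}$. Thus
\[
w(x)\equiv\sum_{i=m+1}^{m+n}w_{i}x^{p^{i}}
\]
for some $w_{i}$. These are compatible with the transition maps, and they form a basis because $\lambda_{n}$ is a unit.

Let $g=\gamma_{j}$. We work over the square-zero extension $\F_{p}\oplus V$. There $F$ is additive below degree $p^{m+1}$, so \eqref{eq:pSeries} gives $[p]_{F}\equiv[p]+\alpha$. Write $\tilde g=g+f$, where $f$ has coefficients in $V$, and expand
\[
\tilde g\circ[p]_{g_{*}F}=[p]_{F}\circ\tilde g.
\]
The derivative of $[p]$ is zero, and $g'\circ[p]\equiv1$ by \eqref{eq:gamma}. We obtain
\[
g_{*}\alpha+f\circ[p]\equiv\alpha\circ g.
\]
Next we differentiate the coefficients of $g\theta=\sum b_{i}\tilde g^{\,p^{i}}$. Since $gb_{0}=b_{0}$ modulo $\fm$, this gives
\[
g_{*}\beta=\beta\circ g+f\mod x^{p^{m}+1}.
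\]
Substitute $[p](x)$ for $x$ here, add the previous congruence, and use that $g$ commutes with $[p]$. The terms involving $f$ cancel, leaving $g_{*}w\equiv w\circ g$. Finally, for $i>m$, \eqref{eq:gamma} gives $g(x)^{p^{i}}\equiv x^{p^{i}}+x^{p^{i+j}}$. Comparing coefficients completes the proof.
\end{proof}

Let $W=W^{m}_{n}$ be the $\F_{p}$-span of the $w_{i}$, and define an operator $z$ on it by $zw_{i}=w_{i-1}$. Then $V\subset W$ is an $\F_{p}[z]$-submodule, $\gamma_{j}$ acts on both as $1+z^{j}$, and $\bar\Omega=\bar B^{m}\otimes W$ as a $G$-module.

\subsection{Acyclicity of symmetric powers}

\begin{lemma}\label{lem:Primary}
Let $c\geq 1$. The maximal ideal is the only prime ideal of $\F_{p}[[z_{1},\dots,z_{c}]]$ that contains all of the elements
\[
f_{j}=\prod_{a=1}^{c}(1+z_{a}^{j})-1,\qquad 1\leq j<2^{c}.
\]
\end{lemma}
\begin{proof}
Suppose that there is another, and pass to the quotient domain. Let $y_{1},\dots,y_{k}$, with $k\geq 1$, be the non-zero images of the $z_{a}$, listed with repetition. For a non-empty $T\subset\{1,\dots,k\}$, let $y_{T}=\prod_{a\in T}y_{a}$. Then $\sum_{T}y_{T}^{j}=0$ for $1\leq j<2^{c}$. The $y_{T}$ take fewer than $2^{c}$ values, all non-zero, so by the Vandermonde determinant each value is taken a multiple of $p$ times. But the value $y_{1}\cdots y_{k}$ is taken only once, since otherwise a non-empty product of elements of the maximal ideal would equal $1$.
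\end{proof}

\begin{proposition}\label{prop:Acyclic}
Let $e\geq1$, $l\geq0$ and $r\geq2^{e+l}$. Let $\bar B=\colim_{m}\bar B^{m}$, and let
\[
\bM_{e,l}=\colim_{m}\rp\big(\Sym^{e}W\otimes\Sym^{l}V\big).
\]
Then $H^{*}(G;\bar B\otimes\bM_{e,l})=0$.
\end{proposition}
\begin{proof}
The ring $\F_{p}[[z_{1},\dots,z_{e+l}]]$ acts on $W^{\otimes e}\otimes V^{\otimes l}$, with one variable for each factor. Its subring $\Lambda$ of $\Sigma_{e}\times\Sigma_{l}$-invariants therefore acts on $\bM_{e,l}$, and $\gamma_{j}-1$ acts as the element $f_{j}\in\Lambda$.

The map $\iota\colon W^{m}_{n}\to W^{m+1}_{n}$ sending $w_{i}$ to $w_{i+1}$ commutes with the transition maps, and both $z\iota$ and $\iota z$ are equal to the transition map. It follows that $\Sym^{e}\iota$, tensored with the transition map for $\Sym^{l}V$, induces an inverse to the action of $\sigma=z_{1}\cdots z_{e}$ on $\bM_{e,l}$.

The power series ring is integral over $\Lambda$. By Lemma~\ref{lem:Primary} and lying over, $f_{1},\dots,f_{r}$ generate the unit ideal of $\Lambda[\sigma^{-1}]$. The Koszul complex on these elements computes $H^{*}(G;\bM_{e,l})$, so that cohomology is zero.

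Finally, $\bar B$ is a union of finite dimensional $G$-submodules on which $G$ acts unipotently, and the cohomology of $G$ commutes with filtered colimits.
\end{proof}

\subsection{Principal parts}

\begin{proof}[Proof of Theorem~\ref{thm:Vanishing}]
Let $J$ be the kernel of the multiplication $B\otimes_{\F_{p}}B\to B$. Let $P=J/J^{t+1}$, viewed as a $B$-module through the left factor, and define
\[
\delta\colon B\to P,\qquad \delta(b)=1\otimes b-b\otimes1.
\]
If $p^{c}>t$, then we may form the tensor product over $B^{p^{c}}$ without changing $P$. Hence $P$ is free on the monomials of degrees $1$ through $t$ in the images under $\delta$ of the $p$-basis, and $J^{e}/J^{e+1}=\Sym^{e}_{B}\Omega$. Expanding a product of $d+t$ elements of the form $1\otimes a=a\otimes1+\delta(a)$ shows that $\delta(\fm^{d+t}B)\subset\fm^{d}P$.

The grading defines a ring homomorphism
\[
B\otimes B\to B[\tau]/(\tau^{t+1}),\qquad a\otimes b\mapsto ab(1+\tau)^{|b|/2},
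\]
which carries $J$ into $(\tau)$. Taking the coefficient of $\tau^{t}$ gives a $B$-linear map $\varepsilon\colon P\to B$, and $\varepsilon\delta(b)=b$ when $|b|=2t$. We have therefore factored the projection in degree $2t$ as
\begin{equation}\label{eq:Factor}
(B/\fm^{d+t}B)_{2t}\xrightarrow{\ \delta\ }P/\fm^{d}P\xrightarrow{\ \varepsilon\ }(B/\fm^{d}B)_{2t},
\end{equation}
where we follow $\varepsilon$ by the projection onto degree $2t$. Both maps commute with $G$ and with the transition maps.

Filter $P/\fm^{d}P$ first by powers of $J$ and then by powers of $\fm$. By Lemma~\ref{lem:Cotangent}, the quotients are the $G$-modules
\begin{equation}\label{eq:Pieces}
\bar B^{m}\otimes\Sym^{e}W\otimes\Sym^{l}V,\qquad 1\leq e\leq t,\quad 0\leq l<d.
\end{equation}

We now let $n$ and $m$ vary. With respect to the bases above, $B/\fm^{d}B$, the module $P/\fm^{d}P$, and the stages of its filtration all have the form $A_{n}[b_{0}^{\pm1},\dots,b_{m}]$ for $E_{0}$-modules $A_{n}$. For such a family, let
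\[
\cL=\colim_{m}\,(\rp A_{n})[b_{0}^{\pm1},\dots,b_{m}].
\]
Its elements are represented by sequences, indexed by $n$, which together involve only finitely many monomials in the $b_{i}$. The group $G$ acts on the $b_{i}$ by linear substitutions that multiply $b_{0}$ by a unit of $E_{0}$. Thus the action of $G$, the maps $\delta$ and $\varepsilon$, and the change to the basis $w_{i}$ all preserve this finiteness.

By Proposition~\ref{prop:Homology}, $\cL(B/\fm^{d}B)=\bB/\bB^{(d)}$. By \eqref{eq:Factor}, the map of coefficients in the theorem factors through $\cL(P/\fm^{d}P)$. By \eqref{eq:Pieces}, this module has a finite filtration with quotients $\bar B\otimes\bM_{e,l}$, where $e\geq 1$ and $e+l<d+t$. Proposition~\ref{prop:Acyclic} shows that it has no cohomology.
\end{proof}

\section{Retracting onto the Adams--Novikov Tower}

\subsection{Three towers}
Give $EG=\mathbb R^{r}$ its cubical cell structure. For a spectrum $Y$ with an action of $G$, let $X_{i}(Y)$ be the spectrum of equivariant maps from the $i$-skeleton of $EG$ to $Y$. The tower $X_{\bullet}(Y)$ gives the homotopy fixed point spectral sequence. Each $X_{i}$ is a finite limit, so it commutes with reduced products and with smashing with $H$. The unit makes $X_{\bullet}(E)$, $X_{\bullet}(\bE)$ and $X_{\bullet}(\bY_{d})$ into towers under $S^{0}$.

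Let $C_{i}=\Tot_{i}MU^{\wedge(\bullet+1)}$ be the Adams--Novikov tower. Call a spectrum \emph{injective} if it is a retract of one of the form $MU\wedge X$. Any tower under $S^{0}$ with injective layers receives a map under $S^{0}$ from $C_{\bullet}$. Any two such maps are chain homotopic on $E_{1}$-terms, so they agree on $\cE_{k}$ for $k\geq2$ (see \cite{Miller}). The layers of $X_{\bullet}(E)$ are injective, and this defines the map in the Main Theorem.

Finally, for $a\geq1$, let
\[
T_{i}=\Tot_{i}\ \tau_{\leq2N}\big(MU^{\wedge(\bullet+1)}/p^{a}\big),
\]
and let $L_{i}$ be the fiber of $T_{i}\to T_{i-1}$, where $T_{-1}=\ast$. The spectrum $\Sigma^{i}L_{i}$ is a retract of the $i$th cosimplicial term, so it is injective. Its homotopy groups are the normalized cochains. These are finite $p$-groups, concentrated in even degrees between $2i$ and $2N$. In particular, $L_{i}=\ast$ for $i>N$.

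\begin{lemma}\label{lem:ChooseA}
For $a$ sufficiently large, the map $\cE_{k}^{s,t}(S^{0})\to\cE_{k}^{s,t}(T_{\bullet})$ is injective for $0<t\leq2N$ and $2\leq k\leq N+1$.
\end{lemma}
\begin{proof}
The source is a finite group, and it is zero unless $s\leq N$. For any tower, $\cE_{k}^{s,t}$ is naturally a subgroup of $\pi_{t-s}$ of the fiber of the map from stage $s$ to stage $s-k$. Let $A$ be this fiber for $C_{\bullet}$. Since $\pi_{t-s}A$ is finitely generated over $\Z_{(p)}$, its finite subgroups inject into $\pi_{t-s}(A/p^{a})$ for large $a$. The truncation at $2N$ changes $A/p^{a}$ only in degrees greater than $2N-s$.
\end{proof}

\subsection{The obstruction groups}
Let $Q_{i}(d)$ be the cofiber of $S^{0}\to X_{i}(\bY_{d})$, and let $c=(N+1)^{2}$.

\begin{lemma}\label{lem:Obstruction}
Suppose that $d\geq1$, $r\geq2^{d+c}$, $0\leq i\leq N$ and $q\geq1$, and that $q+i$ is odd and at most $2N+1$. Then
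\[
H_{q}Q_{i}(d+c)\to H_{q}Q_{i}(d)
\]
is zero.
\end{lemma}
\begin{proof}
The unit is non-zero in $\bB/\bB^{(d)}\subset H_{*}\bY_{d}$. Hence $H_{q}Q_{i}(d)=H_{q}X_{i}(\bY_{d})$ for $q\geq1$. This group has a natural filtration with $i+1$ quotients. For $s<i$, the $s$th quotient is a subquotient of $H^{s}(G;H_{q+s}\bY_{d})$, and the last is a subquotient of a sum of copies of $H_{q+i}\bY_{d}$.

We claim that for $d\leq d'\leq d+c-(N+1)$, the map $\bY_{d'+N+1}\to\bY_{d'}$ induces zero on all of these groups. By Proposition~\ref{prop:HomologyY}, it is zero on homology in odd degrees. This handles $q+i$, as well as every odd $q+s$. If $q+s=2t$, then $1\leq t\leq N$, and by the same proposition the map on homology factors through
\[
(\bB/\bB^{(d'+t)})_{2t}\to(\bB/\bB^{(d')})_{2t}.
\]
Theorem~\ref{thm:Vanishing} now gives the claim.

The map in the lemma is a composite of $N+1$ maps of this kind. Each raises filtration, and so the composite is zero.
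\end{proof}

\begin{proposition}\label{prop:Retraction}
There is an $r$, depending only on $p$, $N$ and $a$, such that for every choice of $\cN$ and of the formal groups, there is a map of towers $X_{\bullet}(\bE)\to T_{\bullet}$ under $S^{0}$.
\end{proposition}
\begin{proof}
Let $p^{\ell_{i}}$ be the order of $\pi_{*}L_{i}$. Put $d_{-1}=1$, $d_{i}=d_{i-1}+c\ell_{i}$, and $r=2^{d_{N}}$. We construct maps $X_{i}(\bY_{d_{i}})\to T_{i}$ under $S^{0}$ by induction on $i\leq N$, each lifting the previous one.

Suppose that the map to $T_{i-1}$ is given; for $i=0$ there is nothing to give. We must lift the composite
\[
X_{i}(\bY_{d_{i-1}})\to X_{i-1}(\bY_{d_{i-1}})\to T_{i-1}
\]
to $T_{i}$, extending the given lift on $S^{0}$. The obstruction is a map
\[
Q_{i}(d_{i-1})\to\Sigma L_{i}.
\]
The target has a filtration with $\ell_{i}$ quotients of the form $\Sigma^{q}H$, where $q\geq i+1$ and $q+i$ is odd and at most $2N+1$. For any spectrum $Q$, we have $[Q,\Sigma^{q}H]=\Hom(H_{q}Q,\F_{p})$. By Lemma~\ref{lem:Obstruction}, each increase of $d$ by $c$ therefore compresses the obstruction one step further into this filtration. After $\ell_{i}$ steps it is null, and we have the required lift on $X_{i}(\bY_{d_{i}})$.

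Composing with the maps $\bE\to\bY_{d_{i}}$ gives the map of towers through stage $N$. Beyond that stage $T_{\bullet}$ is constant, so the map extends.
\end{proof}

\subsection{Proof of Main Theorem}

\begin{proof}
For $t\leq0$, the only non-zero Adams--Novikov group is $\cE_{k}^{0,0}=\Z_{(p)}$, and it injects into $E_{0}$. Suppose then that $0<t\leq2N$. We may assume that $s\leq N$. No differential of length greater than $s$ enters filtration $s$, so in both spectral sequences $\cE_{k}^{s,t}$ is a subgroup of $\cE_{N+1}^{s,t}$ for $N+1\leq k\leq\infty$. It is thus enough to treat $k\leq N+1$, and this leaves only finitely many classes to consider.

Choose $a$ by Lemma~\ref{lem:ChooseA}, and then $r$ by Proposition~\ref{prop:Retraction}. If no $n_{0}$ works, then there are a single non-zero class $y\in\cE_{k}^{s,t}(S^{0})$, an infinite set $\cN$, and a formal group of each height in $\cN$, such that $y$ maps to zero in every one of the groups $\cE_{k}^{s,t}(E^{hG})$.

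Choose maps $C_{\bullet}\to X_{\bullet}(E)$ under $S^{0}$ at each of these heights, and form the composite
\[
C_{\bullet}\to\rp X_{\bullet}(E)\simeq X_{\bullet}(\bE)\to T_{\bullet}.
\]
Each finite page of the spectral sequence of $X_{\bullet}(\bE)$ is the reduced product of the corresponding pages for the $E$. Hence the composite sends $y$ to zero. But it is a map under $S^{0}$ to a tower with injective layers, so it agrees on $\cE_{k}$ with the canonical map. This contradicts Lemma~\ref{lem:ChooseA}.
\end{proof}

Corollary~\ref{cor:Hurewicz} follows at once. A non-zero element of the $i$-stem is represented on $\cE_{\infty}$ in internal degree at most $2i$, and the same bound holds for the target of any non-zero differential leaving that stem.

\section{The Fate of \texorpdfstring{$\eta^{3}$}{eta cubed} for the Quaternions}\label{sec:Quaternion}

In this section $p=2$, $k=\F_{2^{n}}$, and $E$ is the Lubin--Tate spectrum of the Honda formal group $\Gamma$ over $k$. Let $Q\subset\Aut(\Gamma)$ be finite.

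If $Q$ does not contain $Q_{8}$, then its Sylow $2$-subgroup is cyclic \cite{Hewett}, and restriction to that subgroup is injective. Since $E$ receives an equivariant ring map from the norm of Real bordism to any non-trivial cyclic $2$-subgroup \cite{HahnShi}, the main theorem of \cite{Hill} shows that $\eta^{3}=0$. For the converse, it suffices to treat $Q=Q_{8}$. Here $n=2m$ with $m$ odd.

\subsection{A Rohlin-type congruence}
Let $v_{1}\in E_{2}$ be $u$ times the coefficient of $xy$ in $F$. If $\tilde g(x)=c_{0}x+c_{1}x^{2}+\cdots$, then $gu=c_{0}^{-1}u$ and
\begin{equation}\label{eq:Cocycle}
gv_{1}=v_{1}+2\tau(g),\qquad\tau(g)=-c_{1}c_{0}^{-2}u.
\end{equation}
The cocycle $\tau$ represents $\eta$ in $H^{1}(Q;E_{2})$.

\begin{lemma}\label{lem:Rohlin}
If $\eta^{3}=0$ in $\pi_{3}E^{hQ_{8}}$, then there is an $f\in E_{4}$ such that $v_{1}^{2}+2f$ is $Q_{8}$-invariant.
\end{lemma}
\begin{proof}
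Since $E_{*}$ is even, we must have $\tau^{3}=d_{3}(y)$ for some $y\in H^{0}(Q_{8};E_{4})$. Restrict to the center $C_{2}=\{\pm1\}$. There $\tau^{3}$ becomes $v_{1}^{3}\in E_{6}/2=H^{3}(C_{2};E_{6})$. By the computation of Hahn--Shi \cite{HahnShi}, the differential
\[
d_{3}\colon H^{0}(C_{2};E_{4})=E_{4}\to E_{6}/2
\]
is multiplication by $v_{1}$. Hence $v_{1}y\equiv v_{1}^{3}$ modulo $2$. The ring $E_{*}/2$ is a domain in which $v_{1}\neq0$, so $y\equiv v_{1}^{2}$.
\end{proof}

\begin{lemma}\label{lem:Square}
Suppose that $f$ is as in Lemma~\ref{lem:Rohlin}. Let $R$ be a local Artinian $k$-algebra, and suppose that $Q_{8}$ lifts to a deformation of $\Gamma$ over $R$, acting by series of the form $x+c_{1}(g)x^{2}+\cdots$. Then $c_{1}(g)^{2}=0$ for every $g$ of order $4$.
\end{lemma}
\begin{proof}
Let $g$ have order $4$, and let $A=\Z_{2}[g]\cong\Z_{2}[\sqrt{-1}]$. The deformations of $\Gamma$ as a formal $A$-module are classified by a power series ring $D$ over $A\otimes W(k)$ \cite{Drinfeld}. In particular, $D$ is torsion-free. After mapping to $D[u^{\pm1}]$, the element $g$ acts on $E_{2j}$ as $\iota^{j}$, where $\iota$ is a square root of $-1$. The invariant element $v_{1}^{2}+2f$ therefore maps to zero, while $2\tau(g)$ maps to $(\iota-1)v_{1}$. Squaring, we find that
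\[
4\tau(g)^{2}=-2\iota v_{1}^{2}=4\iota f,\qquad\text{so}\qquad\tau(g)^{2}=\iota f.
\]

The given deformation is a formal $A$-module, with $g$ acting by $1$ on the Lie algebra. The map $E_{0}\to R$ thus factors through $D$, with $\iota\mapsto1$. It follows that $\tau(g)^{2}=f$ in $R[u^{\pm1}]$ for every $g$ of order $4$.

The map $E_{*}\to R[u^{\pm1}]$ is $Q_{8}$-invariant, so $\tau$ becomes a homomorphism there. Applying this to the usual generators $i$, $j$ and their product gives
\[
f=\tau(ij)^{2}=\tau(i)^{2}+\tau(j)^{2}=2f=0.
\]
By \eqref{eq:Cocycle}, $\tau(g)$ is a unit multiple of $c_{1}(g)$. A change of coordinate only multiplies $c_{1}(g)$ by a unit.
\end{proof}

\subsection{A quaternionic deformation}

\begin{lemma}\label{lem:Deformation}
There is a deformation as in Lemma~\ref{lem:Square} for which $c_{1}(g)^{2}\neq0$ for every $g$ of order $4$.
\end{lemma}
\begin{proof}
If $g$ has order $4$, then $(g-1)^{2}=-2g$, so $g-1$ is a unit multiple of $\varphi^{m}$. Hence
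\[
g(x)\equiv x+e_{g}x^{2^{m}}\mod x^{2^{m+1}},\qquad e_{g}\in k^{\times}.
\]
If $m=1$, we take $R=k$. Suppose that $m\geq3$, and let
\[
R=k[s]/(s^{3}),\qquad q(x)=x^{2^{m-1}}+sx.
\]
Then $sq^{2}=sx^{2^{m}}$ and $q^{4}=x^{2^{m+1}}$. The law $\Gamma$ is additive below degree $2^{n}$, and $n\geq m+2$. It follows that the additive polynomial $q$ cuts out a finite flat subgroup $C$ of the constant deformation $\Gamma_{R}$. Moreover,
\begin{equation}\label{eq:Stable}
q(g(x))\equiv q+se_{g}q^{2}\mod q^{4}.
\end{equation}
Thus $Q_{8}$ preserves $C$ and acts on $\Gamma_{R}/C$.

A coordinate $y$ on the quotient is the norm of $x+_{\Gamma}\xi$, where $\xi$ is the coordinate on $C$ \cite{StricklandSubgroups}. Since $\xi^{2^{m+1}}=0$ and $n\geq m+2$, we have $x+_{\Gamma}\xi\equiv x+\xi$ modulo $x^{2^{m+1}}$. Taking norms gives $y\equiv q$ modulo $q^{4}$. The elements $1,q,q^{2},q^{3}$ are linearly independent over $R$ modulo $q^{4}$, so by \eqref{eq:Stable}, $g$ acts on the quotient by
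\[
y\mapsto y+se_{g}y^{2}+\cdots.
\]
The square of $se_{g}$ is non-zero.

Modulo $s$, the quotient map is $\varphi^{m-1}$. So $\Gamma_{R}/C$ is a deformation of $\Gamma$ to which the subgroup $\varphi^{m-1}Q_{8}\varphi^{1-m}$ lifts. Applying the construction to $\varphi^{1-m}Q_{8}\varphi^{m-1}$ gives the result for the given subgroup.
\end{proof}

Lemmas~\ref{lem:Rohlin}, \ref{lem:Square} and \ref{lem:Deformation} together show that $\eta^{3}\neq0$ in $\pi_{3}E^{hQ_{8}}$. This proves Theorem~\ref{thm:Quaternion}.

\section{A Conjecture and the Size of the Group}

The rank in the Main Theorem must grow with $N$. The cohomology of $\Z^{r}$ vanishes above degree $r$, while the Adams--Novikov $E_{2}$-term is non-zero in arbitrarily high filtration. Our value of $r$ is nevertheless far larger than this requires, and the passage through a reduced product gives no explicit value for $n_{0}$. The $e$-invariant suggests that one automorphism for each line should be enough.

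\begin{conjecture}
A non-zero class on the $s$-line of the Adams--Novikov $E_{2}$-term is non-zero in $H^{s}(\Z^{s};E_{*})$ for some Lubin--Tate spectrum $E$ and some $s$ commuting automorphisms.
\end{conjecture}

The argument of \S\ref{sec:Vanishing} does not reach this, since Proposition~\ref{prop:Acyclic} uses at least as many automorphisms as there are variables $z_{a}$. We also note that the Main Theorem supplies only the detection step of an argument like that of \cite{HHR}. We have no analogue of the periodicity and gap theorems for these groups, and we do not address the conjectures in \cite{Hill} about the higher Hopf maps.

\end{document}
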